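# β-function formalism and the classification of inflationary attractors at strong non-minimal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the large-field limits of inflation with a non-minimal coupling $\xi f(\phi)R$ as $\xi\to\infty$, for arbitrary polynomials $f$ and $V_J$. We assume neither slow roll nor any relation between $\xi$ and the number of e-folds $N$. With one explicit exception, the β-function tends to a sum of two exponentials fixed by a rational exponent $\nu$. This gives a relation between $n_s$, $r$ and the running $\alpha_s$ that holds whether or not the universal attractor is evaded. For generic corrections it reads $\alpha_s=-r/6$. The attractor values are reached for $\xi\gg N^{1+1/\nu}$, and this threshold is sharp. For positive corrections of any size and a red spectrum we find the full allowed region of the $(n_s,r)$ plane at large $N$. In particular $12\le N^2r\le3\pi^2$.

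## 1 Introduction

A coupling between the inflaton and the curvature is one of the simplest ways of obtaining a flat potential. Higgs inflation [1], like the Starobinsky model [2], predicts

$$n_s=1-\frac2N,\qquad r=\frac{12}{N^2}. \tag{1.1}$$

Kallosh, Linde and Roest [3] showed that these values are a universal attractor at large $\xi$ for models with frame function $1+\xi f$ and potential $V_J\propto f^2$. They also argued that the attractor survives if $V_J$ and $f^2$ merely vanish to the same order. Pieroni [4] studied the problem in the β-function formalism of [5] and showed that the attractor can be evaded when $V_J\not\propto f^2$. He gave a polynomial example with $r=12/(n^2N^2)$, valid for $\xi\gg N^2$, and further examples in other universality classes.

Broy, Roest and Westphal [6] studied several families of corrections to $V_J\propto f^2$. Broy, Coone and Roest [7] considered generic polynomials with a simple zero of $f$. They computed the first correction to (1.1) in powers of $N^2/\xi$ and explored the rest numerically. At the other extreme, essentially any attractor can be produced if the potential [8] or the kinetic term [9] is redesigned for each $\xi$. These works leave open which limits a fixed theory can have. The question matters in practice, since CMB and DESI data combined give $n_s=0.9728\pm0.0029$, above (1.1), although CMB data alone remain compatible with it (see [9]).

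In this paper we answer the question for large-field inflation, and we obtain four results.

1. We give the complete list of limiting β-functions for arbitrary polynomials.
2. We derive a consistency relation that survives when (1.1) is evaded, and show that the possible α-attractors form a discrete set.
3. We compute the predictions to all orders in $N^{1+\nu}/\xi^\nu$. The attractors of [3] and [4] and the correction of [7] are limits of one formula.
4. We prove optimal bounds on $r$ as a function of $n_s$, independent of the number and size of positive corrections.

In Sec. 2 we define the model. In Sec. 3 we control the exact β-function on a flat potential. In Sec. 4 we derive the four results, and in Sec. 5 we conclude. Appendix A treats the exceptional case.

## 2 Setting up the model

We set $8\pi G=1$ and use the conventions of [4]. The Jordan frame action is

$$S=\int d^4x\sqrt{-g}\left(-\frac{\Omega}{2}R+\frac12(\partial\phi)^2-V_J(\phi)\right),\qquad \Omega=1+\xi f(\phi). \tag{2.1}$$

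In the Einstein frame the potential is $V=V_J/\Omega^2$. It is convenient to replace the canonical field $\varphi$ by $u=\sqrt{2/3}\,\varphi$, which satisfies

$$du^2=(d\ln\Omega)^2+\frac{2}{3\Omega}\,d\phi^2 . \tag{2.2}$$

A prime denotes $d/du$. We measure the slope of the potential by

$$b=\tfrac12(\ln V)' .$$

Where $f>0$ and $f_{,\phi}\neq0$, we let $u$ increase with $f$ and define

$$x=\xi f,\qquad \chi=\frac1\Omega,\qquad \ell=\frac{f}{f_{,\phi}},\qquad \mathcal D=\frac{d}{d\ln f},\qquad \sigma=\frac12\,\mathcal D\ln\frac{V_J}{f^2}.$$

Since $\mathcal D\ln\Omega=1-\chi$, we have the exact formulas

$$\frac d{du}=\rho\,\mathcal D,\qquad b=\rho\,(\chi+\sigma),\qquad \rho^{-2}=(1-\chi)^2+\frac23\ell^2\chi . \tag{2.3}$$

The splitting of $b$ into two terms is the one used in [4]. The term $\chi$ produces the universal attractor, while $\sigma$ measures the departure from $V_J\propto f^2$.

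## 3 β-function formalism

Following [5], let $\beta=d\varphi/d\tau$ with $\tau=\ln a$, and write $\beta=-\sqrt{8/3}\,w$. A dot denotes $d/d\tau$. The exact background equations are

$$\dot u=-\frac43w,\qquad \dot w=\Gamma\,(b-w),\qquad \Gamma=3-\epsilon_1,\qquad \epsilon_1=\frac43w^2, \tag{3.1}$$

together with

$$V=\Gamma H^2,\qquad (\ln H)'=w. \tag{3.2}$$

Inflation ends when $\epsilon_1=1$.

With $\epsilon_2=\dot\epsilon_1/\epsilon_1$, the standard Hubble flow expansion of the spectra [10] gives

$$r=16\epsilon_1,\qquad 1-n_s=2\epsilon_1+\epsilon_2,\qquad \alpha_s=-2\epsilon_1\epsilon_2-\dot\epsilon_2 . \tag{3.3}$$

Each omitted term carries an extra factor of $\epsilon_1$ or $\epsilon_2$, or an extra $\tau$-derivative. We use this expansion without rederiving it.

### 3.1 Strong coupling limits.

All limits below are taken along a sequence $\xi\to\infty$, and we pass to subsequences freely. The symbol $\simeq$ means that the ratio of the two sides tends to one.

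We call *plateau* a sequence of field intervals $I$, all of the same $u$-length $L>0$, on which $\Omega>0$, $V_J>0$ and

$$\max_IV\big/\min_IV\to1. \tag{3.4}$$

The length $L$ may be arbitrarily small, and the position of $I$ may depend on $\xi$ in any way.

By (3.2), an interval of fixed length that is crossed by exact solutions with $\beta\to0$ uniformly is a plateau. Suppose in particular that $r\to0$ and $r\ge{\rm const}/N^2$ during a fixed fraction of the last $N$ e-folds. Then the field covers a fixed distance, as in the Lyth bound [11], and so crosses a plateau. This is the sense in which we cover all large-field limits.

### 3.2 The exact flow on a plateau.

The decay of transients during inflation is well known [12]. We need a version that is uniform in $\xi$ and includes derivatives.

Suppose that on a fixed $u$-interval $b/m\to\hat b$ with all derivatives, for some positive numbers $m\to0$. Consider solutions that start at an interior point with $w=w_0\to0$. While the field remains in the interval, (3.1) gives $|w|\le\max(|w_0|,\max|b|)\to0$.

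We use repeatedly the following elementary estimate. If $\dot X=-\gamma X+S$ with $\gamma(\tau)\ge2$, then

$$|X(\tau)|\le\tfrac12\sup|S|+|X(0)|e^{-2\tau}. \tag{3.5}$$

For $X=w$ this gives $|w|\le O(m)+|w_0|e^{-2\tau}$. During any transient of $O(\ln(1/m))$ e-folds the field therefore moves by only $o(1)$.

We claim that after such a transient $d^iw/d\tau^i=O(m^{i+1})$, for each fixed $i$. The case $i=0$ has just been shown. Assume the claim for all orders below $i$. Then $d^lu/d\tau^l=O(m^l)$ for $1\le l\le i$, and the chain rule gives $d^lb/d\tau^l=O(m^{l+1})$ for $l\le i$. Differentiating the equation for $\dot w$ $i$ times, we find that $X=d^iw/d\tau^i$ obeys

$$\dot X=-\left(3+O(m^2)\right)X+O(m^{i+1}).$$

The initial value of $X$ is bounded, by (3.1). The claim then follows from (3.5) after a further $\frac{i+1}2\ln(1/m)$ e-folds.

Differentiating $w=b-\dot w/\Gamma$ now gives

$$w=b+O(m^2),\qquad \dot w=-\frac43bb'+O(m^3),\qquad \ddot w=\frac{16}9\,b\,(bb')'+O(m^4). \tag{3.6}$$

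At a point where $\hat b\ne0$, the parameter $\epsilon_2=2\dot w/w$ thus satisfies $d^i\epsilon_2/d\tau^i=O(m^{i+1})$. The terms omitted in (3.3) are suppressed by powers of $m$, and

$$r=\frac{64}3b^2+O(m^3),\qquad 1-n_s=-\frac83b'+O(m^2),\qquad \alpha_s=-\frac{32}9bb''+O(m^3). \tag{3.7}$$

It is therefore enough to classify the limits $\hat b$.

## 4 A general discussion of the strong coupling limit

### 4.1 Polynomial models.

Let $f$ and $V_J$ be real polynomials independent of $\xi$. We assume that neither $f$ nor $V_J/f^2$ is constant, since constant $V_J/f^2$ is the case treated in [3].

We call $\phi_0$ a *balanced point* if it is a real zero of $f$, or $\pm\infty$, and $V_J/f^2$ has a finite positive limit there. It is always approached from a side on which $f>0$. This condition is known to give flat potentials, both at a zero [3] and at infinity [13].

Let $t=|\phi-\phi_0|$, or $t=1/|\phi|$ at infinity. Then

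$$f\propto t^p\,(1+O(t)),\qquad \frac{V_J}{f^2}\propto1+c_nt^n+O(t^{n+1}),\qquad \nu\equiv\frac np, \tag{4.1}$$

where $n\ge1$ and $c_n\neq0$. At infinity $p=-\deg f$, so $\nu<0$. In both cases $\sigma\simeq c f^\nu$ for some constant $c\ne0$.

We now take an arbitrary plateau and determine its position and shape.

*Position.* We may assume that the endpoints of $I$ converge in $[-\infty,\infty]$. If their limits were different, $I$ would eventually contain a fixed compact interval on which $fV_J\neq0$. There $\xi^2V\to V_J/f^2$, so (3.4) would make $V_J/f^2$ constant. Hence $I$ converges to a single point $\phi_0$.

If $\phi_0$ were finite with $f(\phi_0)\ne0$, then $du/d\phi$ would be bounded and the length of $I$ would tend to zero. So $\phi_0$ is either a zero of $f$ or infinite.

*Zeros of $f$.* Let $f$ and $V_J$ vanish at $\phi_0$ to orders $p\ge1$ and $q\ge0$, and set $y=\ln\Omega$. By (2.2), $y$ varies by at most $L$ on $I$. We may therefore assume that either $\Omega$ is bounded away from zero or $\Omega\to0$ uniformly.

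In the first case $du\le|dy|+O(|d\phi|)$, and the $\phi$-length of $I$ tends to zero. In the second case $x\to-1$, and the ratio of the second term of (2.2) to the first is $2\Omega\ell^2/(3x^2)\to0$. In both cases the total variation of $y$ on $I$ tends to $L$.

Near $\phi_0$ the function $y$ is monotonic on each side. On one side it therefore sweeps an interval of length at least $L/3$. On that side

$$\ln V=G(y)+{\rm const}+o(1),\qquad G(y)=\frac qp\ln|e^y-1|-2y .$$

By (3.4), the oscillation of $G$ on these $y$-intervals tends to zero. The intervals cannot stay bounded, because $G$ is not constant on any interval. They cannot go to $-\infty$, where $dG/dy\to-2$. Hence they go to $+\infty$, where $dG/dy\to q/p-2$. It follows that $q=2p$, so $\phi_0$ is balanced. It also follows that $\chi\to0$ and $\ell^2\chi\to0$ on all of $I$.

*Infinity.* Here $\Omega>0$ forces $f\to+\infty$. Thus $\chi\to0$ and $\ell^2\chi\simeq\phi^2/(p^2\xi f)$, which tends to zero if $\deg f\ge2$. If $f$ is linear, this quantity is asymptotically proportional to $|\phi|/\xi$, which varies by a bounded factor on $I$. It then either tends to zero or stays away from zero. We leave the second possibility to Appendix A.

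When $\ell^2\chi\to0$, (2.3) gives $\rho\to1$, so $\ln f$ varies by $L+o(1)$ on $I$. Moreover,

$$\ln V=\left(\frac{\deg V_J}{\deg f}-2\right)\ln f+{\rm const}+o(1).$$

Condition (3.4) gives $\deg V_J=2\deg f$, and $\phi_0$ is again balanced.

*Shape.* Near a balanced point $\mathcal D=p^{-1}(1+O(t))\,t\,\partial_t$, with a coefficient analytic in $t$. Both $\sigma$ and $\ell^2$ are meromorphic in $t$, and $\mathcal D\chi=-\chi(1-\chi)$. Hence, for each $i$ and uniformly on $I$,

$$\mathcal D^i\sigma=(\nu^i+o(1))\,\sigma,\qquad \mathcal D^i\chi=((-1)^i+o(1))\,\chi,\qquad \mathcal D^i\ell^2=O(\ell^2).$$

By (2.3), $\rho\to1$ with all derivatives. Choose a point $\phi_*\in I$ as the origin of $u$. Then $\chi/\chi_*\to e^{-u}$ and $\sigma/\sigma_*\to e^{\nu u}$, with all derivatives.

Set $m=\chi_*+|\sigma_*|$, which tends to zero. Along a subsequence $\chi_*/m\to A$ and $\sigma_*/m\to B$, so that

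$$\frac bm\to\hat b=A\,e^{-u}+B\,e^{\nu u},\qquad A\ge0,\quad cB\ge0,\quad A+|B|=1. \tag{4.2}$$

The two terms could cancel identically only for $\nu=-1$. In that case $\chi/\sigma=O(1/\xi)$, so $A=0$ and no cancellation occurs.

Conversely, this computation applies around any points $\phi_*\to\phi_0$ with $\chi_*\to0$ and $\ell_*^2\chi_*\to0$. It gives a plateau of any fixed length, with $B/A=\lim c\,\xi f_*^{1+\nu}$. Letting $\xi$ grow fast enough gives $A=0$. If $\nu>0$, every limit of $\xi f_*^{1+\nu}$ in $[0,\infty]$ is compatible with $f_*\to0$ and $\xi f_*\to\infty$. We have proved the following.

**Result 1.** *Every plateau has a subsequence of one of two types.*

*(a) It converges to a balanced point, and the rescaled β-function has the limit (4.2).*

*(b) The function $f$ is linear and $|\phi|/\xi$ stays away from zero. The limit is a non-zero constant or the function (A.2).*

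*Every balanced point carries plateaus with $A=0$. Every finite balanced point carries plateaus with all the values of $(A,B)$ allowed in (4.2).*

At finite points we have used only analyticity. On a compact field range, (a) is therefore the only possibility for real analytic $f$ and $V_J$ as well.

### 4.2 Consistency relation and α-attractors.

For all $A$ and $B$, the function (4.2) satisfies

$$\hat b''=(\nu-1)\,\hat b'+\nu\,\hat b .$$

We multiply by $\hat b$ and use (3.7). Wherever $\hat b\neq0$ this gives

$$\alpha_s=-\frac\nu6\,r\pm\frac{\nu-1}6\,(1-n_s)\sqrt{3r}+o(r), \tag{4.3}$$

with the upper sign if $f$ decreases during inflation. The relation contains neither $\xi$, nor $N$, nor any coefficient of $f$ or $V_J$. Consistency relations are known for the undeformed Starobinsky and α-Starobinsky potentials [14]. Equation (4.3) also holds when the corrections change $N(1-n_s)$ and $N^2r$ by factors of order one.

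Consider the Taylor series of [4], namely $f=\phi+f_2\phi^2+\dots$ and $V_J=\lambda^2(\phi+g_2\phi^2+\dots)^2$. They have $\nu=1$ at the origin whenever $f_2\ne g_2$. So does Higgs inflation with a $\phi^6$ term. In this generic case

$$\alpha_s\simeq-\frac r6 . \tag{4.4}$$

Next we ask when the limit belongs to the exponential class $\beta\propto e^{\pm\gamma\varphi}$, $\gamma>0$, of [5]. This is the class of the α-attractors [15], with $\alpha=2/(3\gamma^2)$ and $r\simeq3\alpha(1-n_s)^2$. The limits of type (b) are not of this form. In type (a) we need $A=0$ or $B=0$, so $\alpha=1/\nu^2$ or $\alpha=1$. Every positive rational $\nu=n/p$ occurs, for example at the origin for $f=\phi^p$ and $V_J=\phi^{2p}(1-\phi^n)^2$.

Suppose finally that $\deg f\le2$ and $\deg V_J\le4$. At a finite balanced point, $V_J-{\rm const}\,f^2$ vanishes to order $2p+n\le4$, so $\nu\in\{1,2\}$. At infinity $n\le2\deg f$, so $|\nu|\in\{\frac12,1,\frac32,2\}$. The choices $f=\phi^2$ and $V_J=\phi^4-\phi^{4-n}$, with $n=1,\dots,4$, give all four values.

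**Result 2.** *Relation (4.3) holds on every plateau of type (a), wherever $\hat b\ne0$. The values of $\alpha$ reached by polynomial models are exactly the squares of positive rationals, and each model has finitely many. For operators of dimension at most four they are exactly $4$, $1$, $4/9$ and $1/4$.*

The appendix of [4] obtains arbitrary exponents, and the chaotic class, by choosing the potential directly as a function of $\varphi$. In a fixed polynomial theory only the exponents above survive, and the chaotic class requires linear $f$.

### 4.3 Preserving and evading the attractor.

We now compute the dependence on $N$, which requires following the exact solution to the end of inflation. Let $\phi=0$ be a balanced point, with $f>0$ for small $\phi>0$. Let horizon exit occur at $\phi_*\to0^+$, with $x_*\to\infty$ and

$$x_*\sigma_*\to z,\qquad z\in[-\infty,\infty),\quad z\neq-1 .$$

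The solution starts with $w\to0$ at a small fixed distance uphill from $\phi_*$. With $s=e^u\simeq x/x_*$, (4.2) gives for finite $z$

$$x_*b\to\frac1s+zs^\nu . \tag{4.5}$$

For $z>-1$ the field rolls towards $\phi=0$. For $z<-1$ it rolls away from it, and we must assume that it has a vacuum to reach. In that case we suppose that $V_J(\phi_1)=0$ for some $\phi_1>0$, that $f_{,\phi}>0$ on $(0,\phi_1]$, and that $V_J>0$ and $\sigma<0$ on $(0,\phi_1)$.

Between $s=1$ and any fixed $s_0$ downhill, (3.6) gives

$$\Delta N\simeq\frac34\int\frac{|du|}{|b|}. \tag{4.6}$$

To bound the rest of the trajectory we use a barrier. Suppose that $|b|\ge\delta_1\omega$ from $\phi_*$ onwards, where $\delta_1>0$ is fixed, $\omega(u)>0$, and $\omega'$ is bounded uniformly in $\xi$. During inflation $\Gamma\ge2$. At a point where $w$ has the sign of $b$ and $|w|=\delta_2\omega$, with $\delta_2<\delta_1$, (3.1) gives

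$$\frac d{d\tau}\frac{|w|}{\omega}\ge2(\delta_1-\delta_2)-\frac43\delta_2^2\,|\omega'| .$$

This is positive for a small fixed $\delta_2$. Since $w\simeq b$ at $\phi_*$, the bound $|w|\ge\delta_2\omega$ persists until inflation ends. The number of e-folds after $s_0$ thus satisfies

$$N_{\rm rest}\le\frac3{4\delta_2}\int\frac{|du|}\omega. \tag{4.7}$$

*The case $z>-1$.* Take $\omega=\chi$, for which $|\chi'|\le\chi\le1$. On $(0,\phi_*]$ the function $\ell$ is bounded, so $\rho$ is bounded away from zero. Since $\Omega|\sigma|$ increases with $\phi$ near the origin, we have $1+\Omega\sigma\ge\min(1,1+z)-o(1)$. Hence $b=\rho\chi(1+\Omega\sigma)\ge\delta_1\chi$. By (2.2), $\Omega\,du\le d\Omega+\sqrt\Omega\,d\phi$, and (4.7) gives

$$N_{\rm rest}=O(s_0x_*)+O(\sqrt{x_*}).$$

*The case $z<-1$.* Take $\omega=f^\nu$. On $[\phi_*,\phi_1]$ we have $\rho\to1$, so $\omega'$ is bounded. The ratio $|\sigma|/f^\nu$ is bounded away from zero on $(0,\phi_1)$. The ratio $\chi/|\sigma|$ decreases with $\phi$ near the origin and is $O(1/\xi)$ elsewhere, so it is at most $1/|z|+o(1)$. Hence $|b|\ge\delta_1f^\nu$, and

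$$N_{\rm rest}=O\!\left(s_0^{-\nu}/|\sigma_*|\right).$$

In both cases inflation does end. Otherwise the field would reach $V=0$ in finitely many e-folds with $\Gamma\ge2$, contradicting (3.2).

We take the limit first, and then send $s_0\to0$ or $s_0\to\infty$ respectively. The remainder is negligible against (4.6). For finite $z$ we obtain $N\simeq\frac34x_*J$, where

$$J=\int_0^1\frac{ds}{1+zs^{1+\nu}}\quad(z>-1),\qquad\qquad J=\int_1^\infty\frac{ds}{|z|s^{1+\nu}-1}\quad(z<-1). \tag{4.8}$$

For $z=-\infty$ the same argument gives $N\simeq3/(4\nu|\sigma_*|)$. Substituting into (3.7), and using $x_*\sigma_*\simeq c\,x_*^{1+\nu}/\xi^\nu$, we find the following.

**Result 3.** *Under the assumptions of this subsection,*

$$N(1-n_s)\to2J(1-\nu z),\qquad N^2r\to12J^2(1+z)^2,\qquad N^2\alpha_s\to-2J^2(1+z)(1+\nu^2z), \tag{4.9}$$

*where $z$ is related to the coupling by*

$$\frac{c}{\xi^{\nu}}\left(\frac{4N}3\right)^{1+\nu}\to zJ^{1+\nu}. \tag{4.10}$$

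*For $z=-\infty$ these four limits are $2$, $12/\nu^2$, $-2$ and $0$.*

For $z>0$ we have $J<1$, so $N(1-n_s)$ has a limit below $2$. For $-1<z<0$ we have $J>1$, and for finite $z<-1$ we have $J>1/(\nu|z|)$. In both of these cases the limit is above $2$. The attractor value of $n_s$ is therefore obtained only at $z=0$ and $z=-\infty$. These are also the only points where (4.10) vanishes. Within Result 3, the necessary and sufficient condition for reaching an attractor is thus

$$\xi\gg N^{1+1/\nu}. \tag{4.11}$$

### 4.4 An explicit example.

The polynomial example of [4] is $f=\phi$ with $V_J=\lambda^2\phi^2(1+g_{n+1}\phi^n)^2$. It has $\nu=n$ and $c=ng_{n+1}$.

For $g_{n+1}<0$ both cases of Sec. 4.3 occur, with $\phi_1=|g_{n+1}|^{-1/n}$. They describe the two sides of a maximum of $V$, located at $z=-1$. Rolling towards $\phi_1$ gives the attractor $r=12/(n^2N^2)$ of [4] at $z=-\infty$. Rolling towards the origin gives the attractor (1.1) of [3] at $z=0$. The two attractors thus coexist in one theory. Both require only $\xi\gg N^{1+1/n}$, which improves the condition $\xi\gg N^2$ of [4] when $n\ge2$. For $g_{n+1}>0$ only the branch that rolls to the origin exists.

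For $\nu=1$ the integral (4.8) is elementary, as noted in [7]. Writing $z=\tan^2(\theta/2)$ for $z\ge0$, we get

$$N(1-n_s)\to2\theta\cot\theta,\qquad N^2r\to\frac{12\,\theta^2}{\sin^2\theta}. \tag{4.12}$$

As a check, take $V_J\propto\phi^2+v_3\phi^3$. To first order $z=8v_3N^2/(9\xi)$, and (4.9) gives

$$\delta n_s=\frac{64\,v_3N}{27\,\xi},\qquad \delta r=\frac{128\,v_3}{9\,\xi},$$

in agreement with eq. (3.4) of [7].

### 4.5 Bounds on the tensor to scalar ratio.

Rising corrections to a plateau are a familiar way of increasing $n_s$ [6, 7, 16, 17]. We now determine all the values of $(n_s,r)$ they can produce when several of them compete.

Fix a polynomial $f$ with $f(0)=0$ and $f_{,\phi}>0$ on $(0,\phi_1]$, and let

$$V_J=\lambda^2f^2(1+S),\qquad S=\sum_{n=1}^Ma_nf^n,\qquad a_n\ge0 . \tag{4.13}$$

Here $M$ is fixed but arbitrary, and the $a_n$ may depend on $\xi$ in any way. Consider a plateau in $(0,\phi_1]$ and a solution that starts inside it with $w\to0$. Let horizon exit occur on the plateau, a fixed distance downhill, with $n_s\le1$.

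Both factors in $V\propto(1-\chi)^2(1+S)$ are non-decreasing in $f$, so each satisfies (3.4) separately. Since $\rho$ is bounded away from zero, $\ln f$ varies by at least a fixed amount on the plateau. The factor $1-\chi=x/(1+x)$ then forces $x\to\infty$. The factor $1+S$ forces $S\to0$, because $S(sf)\le sS(f)$ for $s\le1$.

As in Sec. 4.1, $\rho\to1$ with all derivatives. We also have $\sigma=\mathcal DS/(2+2S)$. With $m=\chi_*+S_*$, along a subsequence

$$\frac bm\to Ae^{-u}+\sum_nB_ne^{nu},$$

with non-negative coefficients that are not all zero. The condition $n_s\le1$ gives $A\ge\sum nB_n$, so $A>0$. We can therefore write

$$x_*b\to\frac1s+\sum_nz_ns^n,\qquad z_n\ge0,\qquad Z\equiv\sum_n z_n\ \le\ Z_1\equiv\sum_n nz_n\ \le\ 1 .$$

Since $\sigma\ge0$, the barrier $\omega=\chi$ of Sec. 4.3 applies unchanged. It gives $N\simeq\frac34x_*J$, with

$$J=\int_0^1\frac{ds}{1+\sum_nz_ns^{n+1}} .$$

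Let $T$ and $Y$ be the limits of $N(1-n_s)/2$ and $N\sqrt{r/12}$. By (3.7),

$$T=J(1-Z_1),\qquad Y=J(1+Z),\qquad \frac{\alpha_s}{r}\to-\frac16\,\frac{1+\sum n^2z_n}{1+Z}\le-\frac16 .$$

*Lower bound.* The denominator in $J$ is at most $1+Z$. Hence $Y\ge1$.

*Upper bound.* For $n\ge1$, Bernoulli's inequality gives $s^{n+1}\ge1-\frac{n+1}2(1-s^2)$. Therefore

$$1+\sum_nz_ns^{n+1}\ge P+Qs^2,\qquad P+Q=1+Z,\qquad P-Q=1-Z_1 .$$

Here $P\ge Q\ge0$ and $P>0$. Define $\vartheta\in[0,\pi/2]$ by $\tan^2(\vartheta/2)=Q/P$. Then

$$J\le\int_0^1\frac{ds}{P+Qs^2}=\frac{\vartheta}{(P+Q)\sin\vartheta},\qquad \cos\vartheta=\frac{P-Q}{P+Q}.$$

It follows that $Y\le\vartheta/\sin\vartheta$ and $T=Y\cos\vartheta\le\vartheta\cot\vartheta\le1$.

Let $\theta\in[0,\pi/2]$ solve $\theta\cot\theta=T$. Since $\theta\cot\theta$ is decreasing, $\vartheta\le\theta$. Since $\theta/\sin\theta$ is increasing, $Y\le\theta/\sin\theta$.

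*Optimality.* Any $z_n\ge0$ with $Z_1<1$ are realised by $a_n=2z_n/(nx_*f_*^n)$. Take $M\ge2$ and keep only $z_1=(1-\mu)Z_1$ and $z_M=\mu Z_1/M$, with $\mu\in[0,1]$. For each $\mu$, $T$ decreases strictly from $1$ to $0$ as $Z_1$ goes from $0$ to $1$. Fixing $T\in(0,1)$ therefore determines $Z_1$, and hence $Y$, as a continuous function of $\mu$.

At $\mu=0$ we have $Y=\theta/\sin\theta$, by (4.12). At $\mu=1$ we have $Y\le1+Z\le1+1/M$. All intermediate values are attained.

**Result 4.** *For the models (4.13) with $n_s\le1$, every limit point of the predictions satisfies, for some $\theta\in[0,\pi/2]$,*

$$N(1-n_s)=2\theta\cot\theta,\qquad 12\le N^2r\le\frac{12\,\theta^2}{\sin^2\theta}\le3\pi^2,\qquad \frac{\alpha_s}r\le-\frac16 . \tag{4.14}$$

*As $M$ and the $a_n$ vary, the limit points fill the interior of this region of the plane $(N(1-n_s),N^2r)$. The upper bound on $r$ and the bound on $\alpha_s$ are saturated when only $a_1$ is present.*

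The proof of the inequalities works for any real exponents $n\ge1$. It therefore covers the models of Result 3 with $\nu\ge1$ and $0\le T<1$, because $T<1$ forces $z>0$. This includes every model of Result 3 in which $f$ has a simple zero, with no assumption on the signs of the coefficients.

For illustration, $n_s=0.9728$ and $N=55$ give $\theta\approx0.85$. At leading order, $r$ then lies between the attractor value and about $1.3$ times that value.

## 5 Conclusions

We have determined every large-field way in which a polynomial model can preserve or evade the universal attractor. Except for linear couplings at $|\phi|\gtrsim\xi$, inflation takes place near a balanced point and the β-function is a sum of two exponentials. The attractors of [3] and [4] are the cases in which one of the two dominates.

When (1.1) fails, the relation (4.3) still holds, and generically it reads $\alpha_s=-r/6$. Positive corrections can raise $n_s$, but they then confine $r$ to the band (4.14) and force a negative running. A measurement of positive running would exclude this mechanism for all values of the coefficients.

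Our results are asymptotic in $\xi$ and $N$. At $N\approx55$ one expects corrections of relative order $\ln N/N$, as for the attractor itself [7], and a fit to data should include them. We have not classified small-field limits, in which the field excursion tends to zero, and we have not included loop corrections.

## Appendix A. Linear coupling at very large field

Let $f$ be linear, and let $|\phi|/\xi$ stay away from zero on the plateau. After a shift and a reflection of $\phi$ and a rescaling of $\xi$, we may take $f=\phi$. Set $\kappa=2\Omega/(3\xi^2)$. Then (2.2) gives

$$du=\sqrt{1+\kappa}\;d\ln\kappa,\qquad b=\frac{E}{\sqrt{1+\kappa}},\qquad E=\frac12\frac{d\ln V}{d\ln\kappa}. \tag{A.1}$$

Since $\kappa$ varies by a bounded factor on $I$, we may assume that either $\kappa\to\infty$ or its endpoint values converge in $(0,\infty)$. The estimates below hold with all derivatives in $\ln\kappa$.

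If $d=\deg V_J\ne2$, then $E\to d/2-1\neq0$. Condition (3.4) then requires $\kappa\to\infty$.

If $V_J\propto\phi^2+v_1\phi+v_0$, put $\psi=\phi+1/\xi=\frac32\xi\kappa$. Then

$$V\propto1+\frac{v_1-2/\xi}{\psi}+\frac{v_0-v_1/\xi+1/\xi^2}{\psi^2},$$

so that

$$E=-\frac{v_1}{3\xi\kappa}\,(1+o(1))\quad(v_1\neq0),\qquad\qquad E=\frac{2}{3\xi^2\kappa}\left(1-\frac{2v_0}{3\kappa}+o(1)\right)\quad(v_1=0).$$

When $\kappa\to\infty$, each $u$-derivative carries a factor $(1+\kappa)^{-1/2}\to0$. For every $d$ the limit $\hat b$ is then a non-zero constant. When $\kappa$ stays finite, we must have $d=2$, and

$$\hat b\propto\frac{\kappa-\kappa_0}{\kappa^2\sqrt{1+\kappa}}, \tag{A.2}$$

with $\kappa_0=2v_0/3$ if $v_1=0$ and $\kappa_0=0$ otherwise. This function is analytic in $u$ and decays as $u^{-3}$, so it is not an exponential on any interval. This completes the proof of Result 1.

For $\kappa\to\infty$ we have $u\simeq2\sqrt\kappa$. Thus $d\ge3$ gives the chaotic class $V\propto\varphi^{2d-4}$. For $d=2$ the potential approaches a constant as $\varphi^{-2}$, as in the model of [18].
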